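# The area of constant mean curvature disks and the multiplicities in the Brezis–Coron problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the $H$-system $\Delta u=2H\,u_x\wedge u_y$ on the unit disk. Every solution differs from the harmonic extension of its boundary values by at most $2\|\nabla u\|_{L^2}$, whatever the constant $H$. Moreover, a constant mean curvature disk whose boundary stays at distance $d$ from one of its points has area at least $d^2/8$. We then consider the question of Brezis and Coron on the configurations of unit spheres that arise as the boundary values tend to zero. When multiplicities are counted, the answer is negative. A configuration reaching $k$ spheres away from the origin has total multiplicity at least $k^2$, and at least $k(2k-1)$ for conformal solutions. If the spheres through the origin have multiplicity at most $2$ (at most $4$ for conformal solutions), there are no other spheres. All four bounds are sharp.

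## 1. Introduction

Let $\mathcal D\subset\mathbb R^2$ be the unit disk and $H$ a real constant. We consider solutions $u\in H^1(\mathcal D;\mathbb R^3)$ of
$$\Delta u=2H\,u_x\wedge u_y\quad\text{in }\mathcal D. \tag{1.1}$$
Conformal solutions parametrize disks of constant mean curvature, possibly with branch points. The Dirichlet and Plateau problems for (1.1) were studied by Hildebrandt [9], Wente [20], Brezis–Coron [2] and many others; see [17]. The basic a priori bound is Wente's inequality $\|u-h\|_{L^\infty}\le C|H|\,\|\nabla u\|_{L^2}^2$, where $h$ is the harmonic extension of $u|_{\partial\mathcal D}$.

Brezis and Coron [3] showed that, for $H=1$, solutions of bounded energy whose boundary values tend to zero split into finitely many bubbles. Their images converge to a connected union of unit spheres containing the origin. They asked whether every configuration arises in this way. Chanillo and Malchiodi [4] obtained all configurations of spheres through the origin, using bubbles of degree one, and suggested that other configurations might be reached with higher degrees. Fang, Wei, Zheng and Zhou [6] obtained the same configurations with bubbles of degree two, and left open the case of spheres that miss the origin.

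We find how much multiplicity it costs to leave the origin. The source of the restriction is an estimate that holds for all solutions and does not involve $H$.

**Theorem 1.1.** *Every solution of (1.1) satisfies*
$$\frac1{2\pi}\int_0^{2\pi}|u(e^{i\varphi})-u(0)|\,d\varphi\le 2\|\nabla u\|_{L^2(\mathcal D)}. \tag{1.2}$$
*Hence $\|u-h\|_{L^\infty}\le2\|\nabla u\|_{L^2}$. If $u$ is conformal and $|u-u(z_0)|\ge d$ on $\partial\mathcal D$ for some $z_0\in\mathcal D$, then its area is at least $d^2/8$.*

For minimal surfaces of any topology, the monotonicity formula gives area at least $\pi d^2$. For $H\ne0$ and large $d$, the general lower bounds are only linear in $d$; see [18]. Long cylinders show that they cannot be improved even for annuli. So Theorem 1.1 depends on the topology of the disk. It may be compared with the radius estimate of Meeks and Tinaglia [12], which requires embeddedness. We do not know the best constant in (1.2).

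From now on $H=1$. A *configuration* is a formal sum $\mathcal S=\sum m_iS_i$ of finitely many distinct unit spheres with positive integer multiplicities. We say that solutions $u_n$ *converge to* $\mathcal S$ if their energies are bounded, $\|u_n\|_{L^\infty(\partial\mathcal D)}\to0$, and
$$\frac12\int_{\mathcal D}f(u_n)|\nabla u_n|^2\to\sum_i m_i\int_{S_i}f\qquad\text{for all }f\in C_c(\mathbb R^3\setminus\{0\}).$$
In the decomposition of [3], $m_i$ is the total degree of the bubbles with image $S_i$.

A *chain* is a sequence of spheres in which the first contains the origin and each meets the next. The *depth* of $\mathcal S$ is the least $k$ such that each of its spheres ends a chain of at most $k$ of its spheres.

**Theorem 1.2.** *Let $u_n$ converge to $\mathcal S=\sum m_iS_i$, of depth $k$.*

*(i) We have $\sum m_i\ge k^2$. If the $u_n$ are conformal, then $\sum m_i\ge k(2k-1)$.*

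*(ii) If $k\ge2$, some sphere through the origin has multiplicity at least $3$. If the $u_n$ are conformal, some such sphere has multiplicity at least $5$.*

In particular, with multiplicities one and two, the assumption in [4] and [6] that all spheres pass through the origin is necessary. The next theorem shows that each bound is attained.

**Theorem 1.3.** *Let $S_1,\dots,S_k$ be a chain of unit spheres with $0\notin S_j$ for $j\ge2$, and $S_i\cap S_j=\emptyset$ for $|i-j|\ge2$. There are solutions, with boundary values tending to zero in $C^\infty$, that converge to*
$$(2k-1)S_1+\dots+3S_{k-1}+S_k .$$
*There are also such solutions that are conformal immersions and converge to*
$$(4k-3)S_1+\dots+5S_{k-1}+S_k .$$

Thus the least energy needed to produce such a chain is exactly $8\pi k^2$, and the least area is exactly $4\pi k(2k-1)$. Straight chains show that the exponent of $d$ in Theorem 1.1 cannot be raised, even for $H=1$ and large $d$. We do not classify all admissible multiplicities, and we do not claim that the boundary curves in Theorem 1.3 are simple.

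The proofs use the extended frame $F(z,\lambda)$ of Uhlenbeck [19], from which $u$ is recovered by differentiating in $\lambda$, as in the Sym–Bobenko formula [1]. We also use the Grassmannian model of Segal [16] and the rescaling of $\lambda$ known as Terng's circle action [19]. The main new step is to rescale $z$ and $\lambda$ together and apply the maximum principle to an exterior power of order $2k$. Its curvature is bounded by the energy density independently of $k$, while its order of vanishing is quadratic in $k$. Theorem 1.3 uses the method of Dorfmeister, Pedit and Wu [5]. Theorem 1.2(ii) rests on higher conservation laws of the kind considered by Goldschmidt and Witten [7].

The closest earlier results concern the sinh-Gordon equation, which governs constant mean curvature immersions without umbilics. Its blow-up masses are proportional to triangular numbers (Jost–Wang–Ye–Zhou [11], Jevnikar–Wei–Yang [10]), and towers realizing them were built by Grossi and Pistoia [8]. The number $k(2k-1)$ is triangular, but Theorem 1.2 allows umbilics, branch points and nonconformal maps. Obstructions for a single neck of a harmonic map were found by Yin [22] and Qian–Yin [15].

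Section 2 collects preliminary facts, and Section 3 proves the growth estimate for the frame. Sections 4–7 prove the theorems. Appendix A contains a computation used in Section 6.

**Notations.**

1. We write $z=x+iy$. The dot and wedge products are extended complex bilinearly. *Conformal* means $u_z\cdot u_z=0$.
2. $N(u)=\frac1{8\pi}\int_{\mathcal D}|\nabla u|^2$, and $\langle f\rangle_r$ is the mean of $f$ over $|z|=r$.
3. We put $\nu=2$ when the solutions are assumed conformal, and $\nu=1$ otherwise.
4. We pass to subsequences without comment.

## 2. Preliminary facts

For $H=1$, equation (1.1) reads $u_{z\bar z}=-i\,u_z\wedge u_{\bar z}$. It implies that $u_z\cdot u_z$ is holomorphic. We use the following classical facts [3, 17, 20, 21].

**(P1)** Solutions are smooth in the interior. There is $\varepsilon_0>0$ such that, if $\int_{\mathcal D}|\nabla u|^2\le\varepsilon_0$, then $|\nabla^ju|\le C_j\|\nabla u\|_{L^2}$ on $|z|\le\frac12$ for all $j\geq1$. Hence a bounded sequence of solutions with bounded energy converges smoothly to a solution, away from finitely many points. At each of these points an energy of at least $\varepsilon_0$ concentrates.

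**(P2)** A nonconstant finite energy solution on $\mathbb C$, called a *bubble*, has the form $\omega=c+n$. Here $c\in\mathbb R^3$, and $n:\mathbb C\cup\{\infty\}\to\mathbb S^2$ is a rational map composed with inverse stereographic projection. Its energy is $8\pi\deg\omega$, and
$$n=-\omega_x\wedge\omega_y/|\omega_x\wedge\omega_y| \tag{2.1}$$
away from the branch points.

**(P3)** A solution in $H^1_0(\mathcal D)$ vanishes identically.

The next estimate is standard; compare [13].

**Lemma 2.1.** *Let $u$ be a solution on $|z|\le e^b$ with $|z||\nabla u|\le\frac14$ for $e^a\le|z|\le e^b$, where $a=-\infty$ is allowed. Put $\Theta(s)=\int_0^{2\pi}|u_\varphi(e^{s+i\varphi})|^2d\varphi$. For $s=\log|z|\in[a+1,b-1]$,*
$$|z|^2|\nabla u|^2\le C\big(\Theta(a)e^{a-s}+\Theta(b)e^{s-b}\big).$$

*Proof.* The equation and Wirtinger's inequality give
$$\Theta''\ge2\int|u_{\varphi\varphi}|^2-4\int u_{\varphi\varphi}\cdot u_s\wedge u_\varphi\ge\Theta .$$
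Hence $\Theta(s)\le\Theta(a)e^{a-s}+\Theta(b)e^{s-b}$. The function $z^2u_z\cdot u_z$ has mean zero on circles, so $\int|u_s|^2d\varphi=\Theta$. Interior estimates give the pointwise bound. ∎

For $x\in\mathbb R^3$ let $\hat x=\sum x_j\sigma_j$, where the $\sigma_j$ are the Pauli matrices. Thus $\hat x\hat y=(x\cdot y)I+i\,\widehat{x\wedge y}$. Put $P=\frac12\hat u_z$. Then $\operatorname{tr}PP^*=\frac18|\nabla u|^2$ and $\det P=-\frac14u_z\cdot u_z$. The equation becomes
$$P_{\bar z}=(P^*)_z=[P^*,P]. \tag{2.2}$$
This says that
$$\alpha=(1-\lambda^{-1})P\,dz-(1-\lambda)P^*d\bar z \tag{2.3}$$
satisfies $d\alpha+\alpha\wedge\alpha=0$ for every $\lambda\in\mathbb C^*$.

The *frame* of $u$ is the solution of $dF=F\alpha$ with $F(0,\lambda)=I$. It exists because the disk is simply connected. It takes values in $SL_2(\mathbb C)$, is holomorphic in $\lambda$, and is unitary for $|\lambda|=1$. Moreover
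$$F(z,1)=I,\qquad 2\,\partial_\lambda F(z,1)=\hat u(z)-\hat u(0). \tag{2.4}$$

For a unit vector $e$ put $\pi_e=\frac12(I+\hat e)$ and $b_e=\lambda\pi_e+\pi_{-e}$. Then $b_eb_{-e}=\lambda I$. Also,
$$(b_{e_1}\cdots b_{e_m})|_{\lambda=0}\neq0\quad\text{if }e_{j+1}\ne-e_j\text{ for all }j, \tag{2.5}$$
because consecutive projections $\pi_{-e_j}$ then have nonorthogonal ranges.

For a bubble $c+n$, (2.1) gives $\pi_n\partial_z\pi_n=\partial_z\pi_n=P$ and $\pi_n\partial_{\bar z}\pi_n=0$. Hence $b_n^{-1}db_n=\alpha$, and the frame of the bubble is
$$F(z,\lambda)=\lambda^{-1}b_{-n(0)}\,b_{n(z)}. \tag{2.6}$$

**Lemma 2.2.** *Let $\nabla$ be a unitary connection on a trivial Hilbert bundle over a plane domain, with $[\nabla_z,\nabla_{\bar z}]\ge-K$ for a smooth function $K$. If $\nabla_z\sigma=0$ and $-\Delta V=2K$, then $\log|\sigma|-V$ is subharmonic or identically $-\infty$.*

*Proof.* We have $\partial_{\bar z}|\sigma|^2=(\nabla_{\bar z}\sigma,\sigma)$ and $\partial_z\partial_{\bar z}|\sigma|^2\ge|\nabla_{\bar z}\sigma|^2-K|\sigma|^2$. By Cauchy–Schwarz, $\Delta\log|\sigma|\ge-2K$ where $\sigma\ne0$. At the zeros of $\sigma$ the function equals $-\infty$. ∎

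By (2.2), the lemma applies to $\sigma=P^*$ and $\nabla=d+\operatorname{ad}(P\,dz-P^*d\bar z)$. Thus
$$\Delta\log|u_z|\ge-C|\nabla u|^2. \tag{2.7}$$

## 3. The growth estimate for the frame

With $\|\cdot\|$ the operator norm, put
$$\phi(z,t)=\frac1{2\pi}\int_0^{2\pi}\log\|F(z,e^{-t+i\theta})\|\,d\theta .$$

**Proposition 3.1.** *Let $u$ be a solution that is smooth on $\overline{\mathcal D}$. If $\nu=2$, assume also $\nabla u(0)\ne0$. For every $t>0$ and every integer $k\ge1$,*
$$2k\Big(\langle\phi(\cdot,\nu t)\rangle_{e^{-t}}-\tfrac12\Big)\le\big(N(u)+\nu k^2+(\nu-1)k\big)\,t. \tag{3.1}$$

*Proof.* If $\nu=2$, then $P(0)$ is nilpotent and nonzero. We rotate $u$ so that $P(0)$ is strictly upper triangular. This does not change $\phi$.

Let $\mathcal H=L^2(\mathbb S^1;\mathbb C^2)$, with normalized measure, and let $\mathcal H_+$ be the closure of the polynomials. Put $D(z)=\operatorname{diag}(z^{\nu-1},1)$. For $0<|z|<1$ define $\mathsf T(z):\mathcal H_+\to\mathcal H$ by
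$$(\mathsf T(z)f)(\mu)=D(z)\,F(z,z^\nu\mu)\,f(z^\nu\mu),\qquad|\mu|=1 .$$
This operator depends smoothly on $z$. Fix orthonormal vectors $g_1,\dots,g_{2k}\in\mathcal H$, and put
$$\sigma(z)=\mathsf T(z)^*g_1\wedge\dots\wedge\mathsf T(z)^*g_{2k}\in\Lambda^{2k}\mathcal H_+ .$$
Let $V$ solve $-\Delta V=\frac14|\nabla u|^2$ in $\mathcal D$, with $V=0$ on $\partial\mathcal D$.

*Step 1: $\log|\sigma|-V$ is subharmonic.* Let $\mathsf S$ be multiplication by $\lambda$ on $\mathcal H_+$, and let $\Pi$ be the projection onto the constants. Thus $\mathsf S^*\mathsf S=1$ and $\mathsf S\mathsf S^*=1-\Pi$. By (2.3),
$$\partial_{\bar z}\mathsf T=\mathsf T\mathsf M,\qquad\text{where }\mathsf M=-(1-\mathsf S)P^*.$$
So each $\mathsf T^*g_j$ is annihilated by $\nabla_z$, for the unitary connection
$$\nabla_z=\partial_z-\mathsf M^*,\qquad\nabla_{\bar z}=\partial_{\bar z}+\mathsf M .$$
Using (2.2), we compute
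$$\mathsf M_z+(\mathsf M^*)_{\bar z}=(2-\mathsf S-\mathsf S^*)[P,P^*],$$
$$[\mathsf M^*,\mathsf M]=(2-\mathsf S-\mathsf S^*)[P,P^*]+\Pi P^*P .$$
Therefore $[\nabla_z,\nabla_{\bar z}]=-\Pi P^*P$. The operator $\Pi P^*P$ is nonnegative and has trace $\frac18|\nabla u|^2$. So the curvature induced on any exterior power is at least $-\frac18|\nabla u|^2$, and Lemma 2.2 applies.

*Step 2: the upper bound.* The matrix $D(z)F(sz,z^\nu\mu)D(z)^{-1}$ solves a linear differential equation in $s\in[0,1]$, with coefficient
$$D(z)\big[(1-z^{-\nu}\mu^{-1})\,zP(sz)-(1-z^\nu\mu)\,\bar zP^*(sz)\big]D(z)^{-1}.$$
This coefficient is bounded as $z\to0$. For $\nu=1$ that is clear. For $\nu=2$ it follows from $P_{11}=-P_{22}=O(|z|)$ and $P_{21}=-P_{11}^2/P_{12}=O(|z|^2)$.

Hence $\mathsf T(z)$ is a uniformly bounded operator composed with $f\mapsto D(z)f(z^\nu\,\cdot)$. The singular values of the latter are $|z|^j$, with $j=0,0,1,1,\dots$ if $\nu=1$, and $j=0,1,2,\dots$ if $\nu=2$. It follows that $|\sigma(z)|\le C|z|^a$, where
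$$a=k(k-1)\ \text{ if }\nu=1,\qquad a=k(2k-1)\ \text{ if }\nu=2 .$$
Since $F$ is unitary for $|\lambda|=1$, we also have $\limsup_{|z|\to1}|\sigma(z)|\le1$. The maximum principle on the punctured disk gives
$$\log|\sigma(z)|\le a\log|z|+V(z). \tag{3.2}$$

*Step 3: the lower bound.* Fix $z$ with $|z|=e^{-t}$ and a unit vector $v\in\mathbb C^2$. Put $w(\mu)=D(z)F(z,z^\nu\mu)v$. The vectors $\lambda^jv$, $0\le j<2k$, are orthonormal, and $\mathsf T(z)$ maps them to $z^{\nu j}\mu^jw$. Choose the $g_j$ to span these images. Then
$$|\sigma(z)|\ge e^{-\nu k(2k-1)t}\,\big|w\wedge\mu w\wedge\dots\wedge\mu^{2k-1}w\big| .$$
We now use Szegő's argument. For a monic polynomial $p$, Jensen's inequality and Jensen's formula give
$$\log\|pw\|_{\mathcal H}\ge\langle\log|pw|\rangle_1\ge\langle\log|w|\rangle_1 .$$
So each $\mu^jw$ lies at distance at least $\exp\langle\log|w|\rangle_1$ from the span of its predecessors. Also $|w|\ge e^{-(\nu-1)t}|Fv|$. Combining these bounds with (3.2), we obtain
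$$\frac{2k}{2\pi}\int_0^{2\pi}\log|F(z,e^{-\nu t+i\theta})v|\,d\theta\le V(z)+\big(\nu k^2+(\nu-1)k\big)t .$$

We average this over $v$ and over $|z|=e^{-t}$. For an invertible matrix $G$, the mean of $\log|Gv|$ over unit vectors is at least $\log\|G\|-\frac12$, because $|v_1|^2$ is uniformly distributed on $[0,1]$. Finally,
$$\langle V\rangle_{e^{-t}}=\frac1{8\pi}\int_{\mathcal D}\min\big(t,-\log|z|\big)|\nabla u|^2\le tN(u).$$
This proves (3.1). ∎

## 4. Proof of Theorem 1.1

For $H\ne0$ the map $Hu$ solves (1.1) with $H=1$, and (1.2) is homogeneous. Replacing $u$ by $u(\rho z)$ and letting $\rho\to1$, we may assume that $u$ is smooth on $\overline{\mathcal D}$. Write $N=N(u)$. Since $10<2\sqrt{8\pi}$, it suffices to prove
$$\langle|u-u(0)|\rangle_1\le10\sqrt N .$$
Fourier series give $\langle|h-h(0)|\rangle_1\le2\sqrt N$, which also settles the case $H=0$.

**The case $N\le4$.** By the equation,
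$$\frac d{dr}\langle u\rangle_r=\frac1{2\pi r}\int_0^{2\pi}u\wedge u_\varphi\,d\varphi .$$
By Wirtinger's inequality, the integral is at most $\int|u_\varphi|^2d\varphi$ in norm. Hence $|u(0)-h(0)|\le4N\le8\sqrt N$, and the claim follows.

**The case $N\ge4$.** For fixed $z$, the function $\lambda\mapsto\log\|F(z,\lambda)\|$ is subharmonic and nonnegative, and it vanishes on $|\lambda|=1$. Its Fourier coefficients on $|\lambda|=e^{-4}$ are therefore bounded by $\phi(z,4)$. Comparison with the harmonic function that has the same boundary values on $e^{-4}<|\lambda|<1$ gives
$$\log\|F(z,e^{-s})\|\le\phi(z,4)\Big(\frac s4+2\sum_{j\ge1}\frac{\sinh js}{\sinh4j}\Big),\qquad0<s<4 .$$
By (2.4), the left side is $\frac s2|u(z)-u(0)|+O(s^2)$. Since $1+2\sum4j/\sinh4j<\frac43$, we get
$$|u(z)-u(0)|\le\tfrac23\,\phi(z,4).$$

Apply (3.1) with $\nu=1$, $t=4$ and $k=\lceil\sqrt N\rceil$. This yields
$$\langle|u-u(0)|\rangle_{e^{-4}}\le\tfrac23\Big(\tfrac12+2k+\tfrac{2N}k\Big)\le\tfrac53+\tfrac83\sqrt N\le\tfrac72\sqrt N .$$
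By Cauchy–Schwarz along the rays, the mean of $|u(e^{i\varphi})-u(e^{-4+i\varphi})|$ is at most $4\sqrt N$. This proves (1.2).

The other assertions follow by composing $u$ with an automorphism of $\mathcal D$, and from the fact that the area of a conformal map is $\frac12\int|\nabla u|^2$. ∎

## 5. Proof of Theorem 1.2(i)

The maps $u_n$ are uniformly bounded, by Theorem 1.1. Any bubble obtained from them by rescaling has one of the $S_i$ as its image. Bubbles with image $S_i$ that form on disjoint regions have total degree at most $m_i$.

**Step 1: normalization.** Let $S_*$ be any sphere of $\mathcal S$. Choose a point $x_*\in S_*\setminus\{0\}$ that lies on no other sphere of $\mathcal S$. There are points at which $u_n\to x_*$ and $\nabla u_n\ne0$. We move them to $0$ by automorphisms of $\mathcal D$.

The weak limit of $u_n$ is then zero, by (P3). Restricting to a smaller disk and rescaling, we may assume that
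$$u_n\to0\ \text{ smoothly on compact subsets of }\overline{\mathcal D}\setminus\{0\},\qquad u_n(0)\to x_* .$$
Testing the equation with $\min(1,\delta/|u_n|)\,u_n$ gives
$$\int_{\{|u_n|<\delta\}}|\nabla u_n|^2\le C\delta .$$
So no energy accumulates at the origin of $\mathbb R^3$, and
$$\limsup N(u_n)\le\sum m_i. \tag{5.1}$$

**Step 2: the tower at the origin.** If $|z||\nabla u_n|>\frac14$ somewhere on $|z|=r$, then by (P1) the annulus $r/2<|z|<2r$ carries a definite amount of energy. Hence there are scales $r_n^1\ll\dots\ll r_n^J\ll1$ and a constant $R_0$ such that $|z||\nabla u_n|\le\frac14$ outside the annuli $r_n^j/R_0<|z|<R_0r_n^j$.

Away from a finite set, $u_n(r_n^jz)$ converges smoothly to a map $\omega_j$, which is a bubble or a constant. Fix a ray from $0$ that avoids the nonzero points of these finite sets. Remove from it the segments $r_n^j/R<|z|<Rr_n^j$. By Lemma 2.1, the integral of $|\nabla u_n|$ over the rest of the ray tends to zero as $n\to\infty$ and then $R\to\infty$. Therefore
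$$\omega_1(0)=x_*,\qquad\omega_j(\infty)=\omega_{j+1}(0),\qquad\omega_J(\infty)=0. \tag{5.2}$$

Now integrate $dF_n=F_n\alpha_n$ along the ray. The remaining parts and the constant $\omega_j$ contribute the identity in the limit. Each bubble contributes the factor (2.6) evaluated at $z=\infty$. So, locally uniformly on $(\overline{\mathcal D}\setminus\{0\})\times\mathbb C^*$,
$$F_n(z,\lambda)\to\gamma(\lambda)=\lambda^{-l}\,b_{e_1}\cdots b_{e_{2l}}. \tag{5.3}$$
Here $e_1,\dots,e_{2l}$ are the unit steps of a polygon from $x_*$ to $0$. Its vertices are alternately the points in (5.2) and the centers of the bubbles.

**Step 3: conclusion.** If $e_{j+1}=-e_j$, delete these two steps and lower $l$ by one. This preserves (5.3), the endpoints of the polygon, and the alternation of points and centers. So we may assume that no such pair remains.

The $l$ centers then define a chain of spheres of $\mathcal S$ ending at $S_*$. In particular the depth $k$ is finite, and we can choose $S_*$ so that $l\ge k$.

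By (2.5), $\log\|\gamma(\lambda)\|=-l\log|\lambda|+O(1)$ as $\lambda\to0$. Apply (3.1) to $u_n$ with the integer $l$, and let $n\to\infty$. By (5.1),
$$2\nu l^2t+O(1)\le\Big(\sum m_i+\nu l^2+(\nu-1)l\Big)t .$$
Letting $t\to\infty$ gives $\sum m_i\ge\nu l^2-(\nu-1)l$, which proves (i). ∎

## 6. Proof of Theorem 1.2(ii)

Here we must also follow the scales at which the limit is constant.

A *blow-up* of $(u_n)$ is a sequence $v_n(z)=u_n(a_n+r_nz)$, defined on domains that exhaust $\mathbb C$, with the following properties.

- The maps $v_n$ converge smoothly to $\omega$ off a finite set $\Sigma$. At each $z_j\in\Sigma$ an energy $\kappa_j\ge\varepsilon_0$ concentrates.
- If $\omega$ is a bubble, we put $\epsilon_n=1$ and $\eta=\omega_z$.
- If $\omega$ is constant, we require that $\partial_zv_n/\epsilon_n\to\eta$ smoothly off $\Sigma$ for some $\epsilon_n\to0$, where $\eta\not\equiv0$ is rational with poles in $\Sigma$. We also require $\Sigma\ne\emptyset$. Such a blow-up is called a *ghost*.

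We say that $\eta$ has *type* $(B,p)$ at $z_0$ if
$$\eta=(z-z_0)^{p-1}(cB+o(1))\quad\text{as }z\to z_0,$$
with $c\ne0$ and $B\in\mathbb C^3\setminus\{0\}$. Type $(B,p)$ at $\infty$ means $\eta=z^{p-1}(cB+o(1))$ as $z\to\infty$.

For a bubble we have $B\cdot B=0$ and $1\le|p|\le\deg\omega$. By (2.1), its image is determined by its value at a point together with the line $\mathbb CB$ at that point.

**Lemma 6.1.** *Let a blow-up have type $(B,p)$ at $z_0\in\Sigma$. There is a finer blow-up $(\omega',\eta',\Sigma')$ at $z_0$ with the following properties.*

*(a) We have $\omega'(\infty)=\omega(z_0)$ and $\int|\nabla\omega'|^2+\sum\kappa_j'=\kappa_0$. Moreover $\eta'$ has type $(B,p)$ at $\infty$.*

*(b) If it is a ghost and $\Sigma'$ is a single point, then the type $(B',p')$ at that point satisfies $-C\kappa_0\le p'<p$.*

*Proof.* Translate so that $z_0=0$, and so that $|\nabla v_n|$ attains its maximum over a small fixed disk at $0$. Normalize $c=1$, and put $\psi_n=z^{1-p}\partial_zv_n/\epsilon_n$.

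Choose $\delta_n\to0$ so slowly that the energy in $|z|<\delta_n$ tends to $\kappa_0$ and, uniformly on $\delta_n^2\le|z|\le\delta_n$,
$$\psi_n\to B,\qquad|z||\nabla v_n|\to0,\qquad v_n\to\omega(0).$$
Let $\rho_n\le\delta_n^2$ be the least radius such that
$$|z||\nabla v_n|\le\tfrac14\quad\text{and}\quad|\psi_n-B|\le\tfrac12|B|\qquad\text{for }\rho_n<|z|\le\delta_n. \tag{6.1}$$
Then $\rho_n>0$. Otherwise Lemma 2.1 would give $\kappa_0=0$.

Put $v_n'(z)=v_n(\rho_nz)$, and let $\omega'$ be its limit off a finite set $\Sigma'\subset\overline{\mathcal D}$. Lemma 2.1 on the annulus in (6.1) gives the first two assertions of (a). Since $|\partial_{\bar z}\psi_n|\le|\nabla v_n||\psi_n|$, it also gives
$$\langle\psi_n\rangle_{R\rho_n}=B+O(R^{-1/2})+o(1). \tag{6.2}$$

Let $\epsilon_n'=\epsilon_n\rho_n^p$ and $\eta_n'=\partial_zv_n'/\epsilon_n'=z^{p-1}\psi_n(\rho_nz)$. On $|z|>1$, the size of $\eta_n'$ is comparable to $|z|^{p-1}$.

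If $\omega'$ is a bubble, then $\epsilon_n'$ has a finite positive limit, and (6.2) shows that $\omega'_z$ has type $(B,p)$ at $\infty$.

If $\omega'$ is constant, then $\epsilon_n'\to0$. By (2.7) and the maximum principle,
$$\log|\eta_n'(z)|\le C+C\int_{|\zeta|<2}\log\frac4{|z-\zeta|}\,|\nabla v_n'(\zeta)|^2\qquad\text{for }|z|<2 .$$
Hence $\eta_n'$ converges smoothly off $\Sigma'$ to a holomorphic map $\eta'$, whose poles have order at most $C\kappa_j'$. By (6.1) and (6.2), $\eta'$ is rational and has type $(B,p)$ at $\infty$.

In this case $\Sigma'$ is not empty, so it contains $0$ by our choice of center. Suppose that $\Sigma'=\{0\}$. The first inequality in (6.1) is then strict on $|z|=\rho_n$, so the second is an equality somewhere on that circle. Thus $\eta'$ is a Laurent polynomial different from its top term $Bz^{p-1}$. This proves (b). ∎

The next lemma is proved in Appendix A.

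**Lemma 6.2.** *For a solution $v$, put*
$$E=|v_z|^2,\qquad X=\partial_z^\nu v\cdot\partial_z^\nu v,\qquad Y=\partial_z^{\nu+1}v\cdot\partial_z^{\nu+1}v .$$
*Then $X$ is holomorphic, and*
$$Y_{\bar z}=2\nu XE_z-X_zE. \tag{6.3}$$
*If $\nu=2$, then $X=q^2$ with $q$ holomorphic. At a simple zero of $q$, the value of $Y$ is $q_z^2$ or $4q_z^2$.*

**Lemma 6.3.** *Suppose that a ghost has type $(B,p)$ at $\infty$, with $B\cdot B=0$ and $p\le2\nu$. Then $\eta=g_zB$ for a nonconstant rational function $g$.*

*Proof.* On a circle that avoids $\Sigma$, the flux of $v_n$ equals $\oint v_n\wedge dv_n=O(\epsilon_n^2)$. Hence $\eta$ has no residues. It therefore suffices to prove
$$\eta\cdot\eta=\eta_z\cdot\eta_z=0. \tag{6.4}$$
Indeed, $\eta$ and $\eta_z$ then span an isotropic subspace of $\mathbb C^3$. Such a subspace is a line, so $\eta$ has constant direction.

Let $X$ and $Y$ now denote the limits of $X_n/\epsilon_n^2$ and $Y_n/\epsilon_n^2$, where $X_n,Y_n$ belong to $v_n$. Since $X_n$ is holomorphic, the first limit is locally uniform on $\mathbb C$, and $X$ is a polynomial.

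Let $\Gamma$ be a circle that avoids $\Sigma$, and let $f$ be entire. Multiply (6.3) by $f/\epsilon_n^2$ and integrate by parts inside $\Gamma$. Since $E_n\to0$ on $\Gamma$, we obtain
$$\frac1{2i}\oint_\Gamma fY\,dz=-\frac14\sum_{z_j\text{ inside }\Gamma}\kappa_j\big(2\nu f_zX+(2\nu+1)fX_z\big)(z_j). \tag{6.5}$$

*The case $\nu=1$.* At infinity, $\eta=a_1z+a_0+O(z^{-2})$ with $a_1\cdot a_1=0$. So $\deg X\le1$ and $Y=O(z^{-3})$. Take $\Gamma$ large. Then (6.5) with $f=1$ shows that $X$ is constant, and with $f=z$ it shows that $X=0$. Now (6.5) on small circles shows that $Y$ has no poles. Hence $Y=0$, which proves (6.4).

*The case $\nu=2$.* Here $\eta\cdot\eta=0$ and $\eta=a_3z^3+a_2z^2+a_1z+a_0+O(z^{-2})$. Thus
$$a_3\cdot a_3=a_3\cdot a_2=0,\qquad2a_3\cdot a_1=-a_2\cdot a_2 .$$
It follows that
$$X=(a_2\cdot a_2)z^2+O(z),\qquad Y=4\,a_2\cdot a_2+O(z^{-3}).$$
So $q_n/\epsilon_n$ converges to an affine function $q$, with $q^2=X$ and $q_z^2=a_2\cdot a_2$.

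Suppose that $q_z\ne0$. Inside a large circle, $q_n$ has exactly one zero $\zeta_n$, and it is simple. Repeat the derivation of (6.5) with $f=1/(z-\zeta_n)$. The function $fX_n$ is still holomorphic, and the pole of $f$ adds the term $\pi Y_n(\zeta_n)/\epsilon_n^2$ on the right. By Lemma 6.2, the limit is
$$4\pi q_z^2=c\,\pi q_z^2-\tfrac32\,q_z^2\sum\kappa_j,\qquad c\in\{1,4\}.$$
This is impossible. Hence $q$ is constant, and (6.5) with $f=z$ gives $X=0$. This proves (6.4). ∎

**Proof of Theorem 1.2(ii).** Choose $S_*$ not containing the origin, and consider the tower of Section 5. Let $\omega$ be its last nonconstant member, with image $S$. By (5.2), $0\in S$. The first nonconstant member has image $S_*$, and it forms at the concentration point $0$ of the blow-up with limit $\omega$.

Suppose that $S$ has multiplicity at most $2\nu$. We reach a contradiction by proving the following claim.

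*If a blow-up converges to a bubble $\omega$ with image $S$, then all the energy concentrating at a point $z_0\in\Sigma$ is carried by bubbles with image $S$.*

Let $(B,p_0)$ be the type at $z_0$. Apply Lemma 6.1 at $z_0$, and again at every concentration point of every ghost that appears. At each step, either the energy drops by at least $\varepsilon_0$, or $p$ drops as in (b). So the process ends.

We obtain a finite tree whose inner vertices are ghosts and whose leaves are bubbles. Each edge has a type. Every leaf takes the value $\omega(z_0)$ at $\infty$, so a leaf whose edge has direction $B$ has image $S$.

For an edge $\tau$, let $d(\tau)$ be the total degree of the leaves below $\tau$ that have image $S$. Let $\tau_0$ be the first edge, and put $d_0=\deg\omega+d(\tau_0)$. Then $d_0\le2\nu$.

*First, if $\tau$ has type $(B,p)$ with $p<0$, then $d(\tau)\ge-p$.* We argue by induction from the leaves. If $\tau$ ends at a leaf, the statement is clear. If it ends at a ghost, Lemma 6.3 gives $\eta=g_zB$. The function $g-g(\infty)$ vanishes to order $-p$ at $\infty$, so the orders $o_i$ of the poles of $g$ add up to at least $-p$. The edges at these poles have types $(B,-o_i)$, and the induction applies to them.

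*Second, every edge $\tau$ has type $(B,p)$ with $p\le d_0-d(\tau)$.* We argue by induction from $\tau_0$, for which $p_0\le\deg\omega$. Suppose the statement holds for an edge $\tau$ that ends at a ghost. Then $p\le2\nu$, so $\eta=g_zB$ by Lemma 6.3. Hence each outgoing edge $\tau'$ has a type $(B,p')$. If $p'<0$, there is nothing to prove. Otherwise $\tau'$ is not one of the edges $\tau_i$ at the finite poles of $g$, and the first statement gives
$$p'\le\deg g=\max(p,0)+\sum o_i\le d_0-d(\tau)+\sum d(\tau_i)\le d_0-d(\tau').$$

Thus every leaf has image $S$. We repeat the argument at the concentration points of the leaves, where less energy remains. By Lemma 6.1(a), no energy is lost. This proves the claim, and with it (ii). ∎

## 7. Proof of Theorem 1.3

We use the Iwasawa factorization [14, Theorem 8.1.1]. Every smooth loop $G:\mathbb S^1\to GL_2(\mathbb C)$ is uniquely a product $G=FG_+$, where $F$ is unitary with $F(1)=I$, and $G_+$ extends to a holomorphic map of the unit disk into $GL_2(\mathbb C)$. The factors depend smoothly on $G$.

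Define $\mathcal U(G)\in\mathbb R^3$ by letting $\widehat{\mathcal U(G)}$ be the traceless part of $2\partial_\lambda F(1)$. This vector does not change if $G$ is multiplied by a power of $\lambda$, or on the right by an element of $GL_2(\mathbb C[\lambda])$. Moreover,
$$\mathcal U(b_{e_1}\cdots b_{e_m})=e_1+\dots+e_m .$$

**Step 1: a loop attached to the chain.** Let $c_j$ be the center of $S_j$. Choose $x_0=0$, points $x_j\in S_j\cap S_{j+1}$ for $1\le j<k$, and $x_k\in S_k\setminus\{x_{k-1}\}$. Let $e_1,\dots,e_{2k}$ be the steps of the polygon $x_k,c_k,x_{k-1},\dots,c_1,x_0$. The hypotheses imply $e_{j+1}\ne-e_j$.

Put $\beta_j=b_{e_1}\cdots b_{e_j}$. Then $\det\beta_j=\lambda^j$, and $\beta_{2k}(0)\ne0$ by (2.5). So $\beta_{2k}$ has Smith normal form $\operatorname{diag}(1,\lambda^{2k})$. The module $\mathbb C[\lambda]^2/\beta_{2k}\mathbb C[\lambda]^2\cong\mathbb C[\lambda]/(\lambda^{2k})$ has just one submodule of each codimension. Hence there are $g,g_j\in GL_2(\mathbb C[\lambda])$ with
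$$g\operatorname{diag}(1,\lambda^j)=\beta_j\,g_j,\qquad0\le j\le2k. \tag{7.1}$$

**Step 2: the solutions.** For $\epsilon>0$ and $z\in\mathbb C$, put
$$\xi=\begin{pmatrix}0&\lambda^{-1}\\ \lambda^{\nu-2}&0\end{pmatrix},\qquad\Phi=g\operatorname{diag}(1,\epsilon)\,e^{z\xi},\qquad u_\epsilon(z)=x_k+\mathcal U(\Phi(z)).$$
We recall from [5] why $u_\epsilon$ is a solution. Write $\Phi=F\Phi_+$. Since $\det\Phi$ is constant, $\det F=1$. We have
$$F^{-1}dF=\Phi_+\xi\Phi_+^{-1}dz-d\Phi_+\,\Phi_+^{-1}.$$
The $dz$ part contains only the powers $\lambda^j$ with $j\ge-1$, and the $d\bar z$ part only those with $j\ge0$. The form is skew-Hermitian and vanishes at $\lambda=1$. So it has the shape (2.3), with $-P$ conjugate to the coefficient of $\lambda^{-1}$ in $\xi$.

Differentiation at $\lambda=1$ gives $P=\frac12\partial_z\hat u_\epsilon$, and flatness gives (1.1). If $\nu=2$, then $P$ is nilpotent and nowhere zero, so $u_\epsilon$ is a conformal immersion.

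**Step 3: a formula at each scale.** We use the recursion of the spherical Bessel functions. For $l\ge-1$, define entire functions
$$A_l(w)=\sum_{j\ge0}\frac{w^j}{(2j)!!\,(2j+2l+1)!!},$$
$$C_{-1}=A_0,\qquad C_0=A_{-1},\qquad C_{l+1}=wC_{l-1}-(2l+1)C_l .$$
Then $A_{-1}=\cosh\sqrt w$, $A_0=\sinh\sqrt w/\sqrt w$, and $wA_{l+1}=A_{l-1}-(2l+1)A_l$. None of the $A_l$ or $C_l$ vanishes at $w=0$.

Put $w=z^2\lambda^{-2/\nu}$, $n_l=\lceil l/\nu\rceil$, and
$$h_l=\big(z^{l+1}\lambda^{-n_{l+1}}A_l(w),\ z^{-l}\lambda^{n_l}C_l(w)\big)^{T}.$$
The columns of $e^{z\xi}$ are $h_{-1}$ and $h_0$. The two recursions give
$$h_{l+1}=h_{l-1}-(2l+1)z^{-1}\lambda^{n_{l+1}-n_l}h_l .$$
Hence, for $z\ne0$, the matrix $(h_{l-1},h_l)$ lies in $e^{z\xi}\,GL_2(\mathbb C[\lambda])$.

Set $\zeta_l=z^{2l+1}/\epsilon$. Rescaling the two columns, we obtain for every $l\ge0$
$$u_\epsilon=x_k+\mathcal U(gG_l),\qquad G_l=\begin{pmatrix}\lambda^{-n_l}A_{l-1}&\zeta_l\,\lambda^{-n_{l+1}}A_l\\ \zeta_{l-1}^{-1}\,\lambda^{n_{l-1}}C_{l-1}&\lambda^{n_l}C_l\end{pmatrix}. \tag{7.2}$$
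This expresses $u_\epsilon$ as a smooth function, independent of $\epsilon$, of $(\zeta_l,\zeta_{l-1}^{-1},z)$ near $\mathbb C\times\{0\}\times\{0\}$.

**Step 4: the limit.** Let $L=\nu(k-1)+1$. We restrict $u_\epsilon$ to the disk $|z|\le\epsilon^{1/(2L)}$ and let $\epsilon\to0$. There are three kinds of regions.

*The boundary.* On $|z|=\epsilon^{1/(2L)}$, the quantities $\zeta_L$, $\zeta_{L-1}^{-1}$ and $z$ tend to zero, and $n_L=k$. By (7.1) and (7.2), the boundary values, rescaled to $\partial\mathcal D$, tend smoothly to $x_k+e_1+\dots+e_{2k}=0$.

*The necks.* For $0\le l\le L$ and $0<\delta<1$, consider the region where $|\zeta_l|\le\delta$ and $|\zeta_{l-1}|\ge1/\delta$. There (7.2) gives
$$|z||\nabla u_\epsilon|\le C\big(|\zeta_l|+|\zeta_{l-1}|^{-1}+|z|\big).$$
So these regions carry energy at most $C\delta^2+o(1)$.

*The scales $|z|\sim\epsilon^{1/(2l+1)}$, for $0\le l<L$.* These make up the rest of the disk. On them $\zeta_l$ is bounded, while $\zeta_{l-1}^{-1}$ and $z$ tend to zero. Write $n=n_l$.

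If $n_{l+1}=n$, the limit of $G_l$ is $\operatorname{diag}(\lambda^{-n},\lambda^n)$ times a matrix independent of $\lambda$. The limit of $u_\epsilon$ is then constant.

Otherwise $l=\nu n$ and $n_{l+1}=n+1$. By (7.1),
$$gG_l\to\lambda^{-n-1}\beta_{2n+1}M,\qquad M=g_{2n+1}\begin{pmatrix}\lambda A_{l-1}(0)&\zeta_lA_l(0)\\0&C_l(0)\end{pmatrix}.$$
The determinant of $M$ is a nonzero multiple of $\lambda$. So $M\in b_e\,GL_2(\mathbb C[\lambda])$, where $\pi_{-e}$ projects onto the range of $M|_{\lambda=0}$. This range is a Möbius function of $\zeta_l$. Thus $u_\epsilon$ converges at this scale to $c_{k-n}+e(\zeta_l)$, which is a bubble of degree $2l+1=2\nu n+1$ with image $S_{k-n}$.

After rescaling the disk to $\mathcal D$, the maps $u_\epsilon$ therefore converge to $\sum_{n=0}^{k-1}(2\nu n+1)S_{k-n}$. The choices $\nu=1$ and $\nu=2$ give the two assertions of Theorem 1.3. ∎

## Appendix A. Proof of Lemma 6.2

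Let $\nu=1$. The equation gives $E_z=v_{zz}\cdot v_{\bar z}$, and
$$Y_{\bar z}=-2i\,v_{zz}\cdot(v_z\wedge v_{z\bar z})=-2\,v_{zz}\cdot(Ev_z-Xv_{\bar z})=2XE_z-X_zE .$$

Let $\nu=2$, and assume that $v$ is not constant. Near any point $z_0$ we have $v_z=(z-z_0)^m\tilde\eta$, with $\tilde\eta$ smooth and nonzero. This is because $v_z$ is a holomorphic section for a smooth $\bar\partial$-operator. So the unit normal $\mathbf n$ in the direction of $v_x\wedge v_y$ is smooth. The Hopf differential $q=-v_z\cdot\mathbf n_z$ is holomorphic, and it vanishes to order at least $m$ at $z_0$.

Away from the branch points put $a=E_z/E$. The structure equations are
$$v_{zz}=av_z+q\,\mathbf n,\qquad\mathbf n_z=-v_z-\frac qE\,v_{\bar z},\qquad a_{\bar z}=\frac{|q|^2}E-E .$$
They give $X=q^2$ and
$$Y=(aq+q_z)^2-2q^2(a_z+a^2-q).$$
Therefore
$$Y_{\bar z}=2qq_z\,a_{\bar z}-2q^2a\,a_{\bar z}-2q^2(a_{\bar z})_z=4q^2E_z-2qq_zE .$$
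This is (6.3), and it extends to the branch points by continuity.

At a simple zero $z_0$ of $q$ we have $m\in\{0,1\}$, and $a-m/(z-z_0)$ is smooth. The formula for $Y$ then gives $Y(z_0)=(m+1)^2q_z(z_0)^2$. ∎

## References

[1] A. I. Bobenko, Constant mean curvature surfaces and integrable equations, *Russian Math. Surveys* 46 (1991), no. 4, 1–45.

[2] H. Brezis, J.-M. Coron, Multiple solutions of $H$-systems and Rellich's conjecture, *Comm. Pure Appl. Math.* 37 (1984), 149–187.

[3] H. Brezis, J.-M. Coron, Convergence of solutions of $H$-systems or how to blow bubbles, *Arch. Rational Mech. Anal.* 89 (1985), 21–56.

[4] S. Chanillo, A. Malchiodi, Asymptotic Morse theory for the equation $\Delta v=2v_x\wedge v_y$, *Comm. Anal. Geom.* 13 (2005), 187–251.

[5] J. Dorfmeister, F. Pedit, H. Wu, Weierstrass type representation of harmonic maps into symmetric spaces, *Comm. Anal. Geom.* 6 (1998), 633–668.

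[6] X. Fang, J. Wei, Y. Zheng, Y. Zhou, Multi-bubble solutions for the Dirichlet problem of the $H$-system with higher degree, arXiv:2504.05655.

[7] Y. Y. Goldschmidt, E. Witten, Conservation laws in some two-dimensional models, *Phys. Lett. B* 91 (1980), 392–396.

[8] M. Grossi, A. Pistoia, Multiple blow-up phenomena for the sinh-Poisson equation, *Arch. Ration. Mech. Anal.* 209 (2013), 287–320.

[9] S. Hildebrandt, On the Plateau problem for surfaces of constant mean curvature, *Comm. Pure Appl. Math.* 23 (1970), 97–114.

[10] A. Jevnikar, J. Wei, W. Yang, Classification of blow-up limits for the sinh-Gordon equation, arXiv:1602.02437.

[11] J. Jost, G. Wang, D. Ye, C. Zhou, The blow up analysis of solutions of the elliptic sinh-Gordon equation, *Calc. Var. Partial Differential Equations* 31 (2008), 263–276.

[12] W. H. Meeks III, G. Tinaglia, Curvature estimates for constant mean curvature surfaces, *Duke Math. J.* 168 (2019), 3057–3102.

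[13] T. H. Parker, Bubble tree convergence for harmonic maps, *J. Differential Geom.* 44 (1996), 595–633.

[14] A. Pressley, G. Segal, *Loop Groups*, Oxford University Press, 1986.

[15] H. Qian, H. Yin, On the blow-up of harmonic maps from surfaces to homogeneous manifolds, arXiv:2604.02931.

[16] G. Segal, Loop groups and harmonic maps, in *Advances in Homotopy Theory*, Cambridge University Press, 1989, 153–164.

[17] M. Struwe, *Variational Methods*, Springer, 1990.

[18] P. Topping, Relating diameter and mean curvature for submanifolds of Euclidean space, *Comment. Math. Helv.* 83 (2008), 539–546.

[19] K. Uhlenbeck, Harmonic maps into Lie groups (classical solutions of the chiral model), *J. Differential Geom.* 30 (1989), 1–50.

[20] H. C. Wente, An existence theorem for surfaces of constant mean curvature, *J. Math. Anal. Appl.* 26 (1969), 318–344.

[21] H. C. Wente, The differential equation $\Delta x=2H(x_u\wedge x_v)$ with vanishing boundary values, *Proc. Amer. Math. Soc.* 50 (1975), 131–137.

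[22] H. Yin, Higher-order neck analysis of harmonic maps and its applications, *Ann. Global Anal. Geom.* 62 (2022), 457–477.
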